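\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper, margin = 2.8cm]{geometry}
\usepackage[colorlinks = true, linkcolor = blue, citecolor = blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\newtheorem*{conjecture*}{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Be}{\mathrm{B}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\title[Sharp location of fail points]{On the sharp location of the maximal gradient of the torsion function over triangles and narrow domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

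\begin{document}

\begin{abstract}
On each side of a triangle, the gradient of the torsion function is largest at one point $P$, which lies between the foot $F$ of the altitude and the midpoint $M$. First, we prove that, for a fixed opposite angle $\gamma$, the ratio $|PM|/|FM|$ increases strictly with the difference of the other two angles, from an explicit value $\rho_0(\gamma)$ to $1$. This gives the optimal interval for the fail point. It also proves the conjecture of Li, Xie, Yang and Yao that the fail point of a non-isosceles, non-acute triangle is closer to $F$ than to $M$, and shows that the right angle can be replaced by a sharp threshold $\gamma_*\approx86.1^\circ$. Second, we show that the gradient at $M$ exceeds that at $F$ whenever $F$ is interior to the side and $P$ is closer to $M$. Third, we locate the fail points of narrow convex domains with no smoothness assumption and with the optimal rate.
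\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\Omega\subset\R^2$ be a bounded convex domain and let $u$ be its torsion function:
\[
-\Delta u=1\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\]
Up to a constant, $|\nabla u|$ is the shear stress in a twisted bar with cross section $\Omega$. The boundary points at which it is largest are the \emph{fail points}. Saint-Venant expected them, for doubly symmetric convex domains, to lie on the largest inscribed circle. Kawohl \cite{Kaw87} confirmed this under a monotonicity condition on the curvature, Sweers \cite{Swe89} disproved it in general, and Li and Yao \cite{LY24} showed that the location depends nonlocally on the domain. Recently van den Berg, Bucur and Nahon \cite{BBN26} proved that fail points exist on every bounded convex domain. We refer to \cite{BBN26, HS21, Hua25} for the size of the maximal stress, and to \cite{HLWX26} for the location of the maximum of $u$ itself.

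The work closest to ours is that of Li, Xie, Yang and Yao \cite{LXYY}, who studied domains without symmetry. We sharpen their location theorems for triangles and for narrow domains, and prove their conjecture.

\subsection{Our results on triangles}
Let $\triangle_{ABC}$ have angles $\alpha,\beta,\gamma$ at $A,B,C$. Denote by $M$ the midpoint of $AB$ and by $F$ the foot of the altitude from $C$. By \cite[Theorems 1.3 and 1.4, Proposition 3.2]{LXYY}, the restriction of $|\nabla u|$ to the open side $AB$ has exactly one critical point $P$, this point lies on the segment $FM$, and the fail points are the points $P$ of the longest sides. If $\alpha=\beta$, then $P=F=M$, so we assume $\alpha>\beta$. The following two questions and conjecture are posed in \cite[Section 1.3]{LXYY}.

\begin{question}\label{q1}
Is $P$ closer to $F$ or to $M$?
\end{question}

\begin{question}\label{q2}
Is $|\nabla u|$ larger at $F$ or at $M$?
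\end{question}

\begin{conjecture*}
If the triangle is not isosceles and $\gamma\ge\pi/2$, then $|PF|<|PM|$.
\end{conjecture*}

In \cite{LXYY} the questions are answered for two one-parameter families of nearly equilateral triangles, and the conjecture is based on numerical evidence. We know of no later progress. Throughout, we write
\begin{equation}\label{notation}
c=\frac{\gamma}{\pi},\qquad \sigma=\frac{\alpha+\beta}{\pi}=1-c,\qquad \delta=\frac{\alpha-\beta}{\pi},\qquad \rho=\frac{|PM|}{|FM|},
\end{equation}
and $\Be$ is the Beta function. Our main result covers every side of every triangle.

\begin{theorem}\label{thmMain}
For each fixed $\gamma\in(0,\pi)$, the ratio $\rho$ is a continuous and strictly increasing function of $\alpha-\beta\in(0,\pi-\gamma)$. It tends to $1$ as $\alpha-\beta\to\pi-\gamma$, and as $\alpha-\beta\to0$ it tends to
\begin{equation}\label{rho0}
\rho_0(\gamma)=\frac{2\sin\gamma}{\pi\,\Be(\frac\sigma2,\frac12)}\int_0^\infty s\Big(\frac1{\cosh^{\sigma}s}+\frac2{\cosh^{2c}s}-\frac2{\sinh^{2c}s}\Big)\,ds .
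\end{equation}
\end{theorem}

\begin{theorem}\label{thmLimit}
The function $\rho_0$ is an increasing homeomorphism of $(0,\pi)$ onto $(0,1)$. The unique angle $\gamma_*$ with $\rho_0(\gamma_*)=1/2$ satisfies $\pi/3<\gamma_*<\pi/2$.
\end{theorem}

Since $P$ is closer to $F$ exactly when $\rho>1/2$, these theorems answer Question~\ref{q1}.

\begin{corollary}\label{corMain}
Let $\alpha>\beta$.
\begin{enumerate}
\item If $\gamma\ge\gamma_*$, then $|PF|<|PM|$. In particular, the Conjecture is true.
\item If $\gamma<\gamma_*$, there is a unique $\theta_*(\gamma)\in(0,\pi-\gamma)$ such that $|PM|-|PF|$ has the sign of $\alpha-\beta-\theta_*(\gamma)$. Hence the Conjecture becomes false if $\pi/2$ is replaced by any angle below $\gamma_*$.
\item If $AB$ is a longest side, its fail point satisfies
\[
\rho_0(\pi/3)\,|FM|<|PM|<|FM|,
\]
and neither constant can be improved. Among triangles with a given largest angle $\gamma>\pi/3$, the best lower constant is $\rho_0(\gamma)$.
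\end{enumerate}
\end{corollary}

Evaluating \eqref{rho0} numerically gives
\[
\rho_0(\pi/3)\approx0.3572,\qquad \rho_0(\pi/2)\approx0.5210,\qquad \gamma_*\approx86.1^\circ .
\]
These decimals are not used in the proofs. They show that the Conjecture holds only by a small margin. For comparison, the bound of \cite{LXYY} for general triangles is $0\le\rho\le1$. For the stretched equilateral triangles of \cite[Theorem 1.7]{LXYY}, where $7/24<x(t)/t<1/2$ was obtained, the exact limit of $x(t)/t$ is $(1-\rho_0(\pi/3))/2\approx0.3214$.

The proof starts from a classical idea of Trefftz \cite{Tre21}: on a polygon, the second derivatives of $u$ form a Schwarz--Christoffel integral. This gives a transcendental equation for $P$. The new part is the analysis of its root. We write the constant term of the equation as an integral with a positive kernel, and change variables so that both sides are controlled by convexity in $\delta^2$. The resulting differential inequality (Lemma~\ref{lemW}) holds for all triangles at once.

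Question~\ref{q2} is meaningful when $F$ is interior to $AB$. We answer it whenever $P$ is at least as close to $M$ as to $F$.

\begin{theorem}\label{thmValue}
Let $\beta<\alpha<\pi/2$. If $\rho\le1/2$, then $|\nabla u(M)|>|\nabla u(F)|$.
\end{theorem}

The constant $1/2$ cannot be increased (Remark~\ref{remValue}). We do not settle Question~\ref{q2} for all triangles with $\rho>1/2$.

\subsection{Our results on narrow domains}
Let $f_1,f_2\in C([a,b])$ vanish at $a$ and $b$, with $f_1$ convex, $f_2$ concave and $h:=f_2-f_1>0$ in $(a,b)$. Put $H=\max h$ and
\[
\Omega_\epsilon=\{(x,y):\ a<x<b,\ \epsilon f_1(x)<y<\epsilon f_2(x)\}.
\]
For $f_1,f_2\in C^2([a,b])$, \cite[Theorem 1.1]{LXYY} shows that the abscissae of the fail points approach $\{h=H\}$. That hypothesis excludes both triangles and ellipses, and we remove it.

\begin{theorem}\label{thmNarrow}
There is $C=C(f_1,f_2)$ such that, for small $\epsilon>0$, every fail point $(x,y)$ of $\Omega_\epsilon$ satisfies $H-h(x)\le C\epsilon$. In particular $\dist(x,\{h=H\})\to0$. In this generality, $C\epsilon$ cannot be replaced by $o(\epsilon)$.
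\end{theorem}

\subsection{Outline of the paper}
Section~\ref{secFormula} derives the equation for $P$. Theorem~\ref{thmMain} is proved in Section~\ref{secMono}, and Theorem~\ref{thmLimit} and Corollary~\ref{corMain} in Section~\ref{secIso}. Sections~\ref{secValue} and~\ref{secNarrow} contain the proofs of Theorems~\ref{thmValue} and~\ref{thmNarrow}.

\section{An equation for the critical point on a side}\label{secFormula}

Fix $\gamma$ and let $0\le\delta<\sigma$. On the strip $0<\im\zeta<\pi/2$ define, with principal powers,
\[
\mu(\zeta)=e^{\delta\zeta}(\cosh\zeta)^{-\sigma},\qquad \nu(\zeta)=e^{-2\delta\zeta}(\cosh\zeta)^{-2c},\qquad z(\zeta)=\int_{-\infty}^{\zeta}\mu .
\]
The variable $t=(1+\tanh\zeta)/2$ ranges over the upper half-plane, and
\[
\mu\,d\zeta=2^{\sigma-1}t^{\alpha/\pi-1}(1-t)^{\beta/\pi-1}dt .
\]
Thus $z=x+iy$ is the Schwarz--Christoffel map onto a triangle with the given angles, which after a similarity we take to be $\triangle_{ABC}$. Its vertices are
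\[
A=z(-\infty)=0,\qquad B=z(+\infty)=L:=2^{\sigma-1}\Be\Big(\frac\alpha\pi,\frac\beta\pi\Big),\qquad C=z(i\pi/2).
\]
Set
\begin{equation}\label{defN}
W(s)=\sinh^{-2c}s-\cosh^{-2c}s>0,\qquad N(\delta)=\int_0^\infty\sinh(2\delta s)\,W(s)\,ds .
\end{equation}
Since $W(s)=O(s^{-2c})$ at $0$ and $W(s)=O(e^{-2(1+c)s})$ at infinity, $N(\delta)/\delta$ is a power series in $\delta^2$ with positive coefficients, convergent for $|\delta|<1+c$.

The next proposition carries out Trefftz's method in the form we need.

\begin{proposition}\label{propFormula}
There is $K>0$, depending continuously on $\delta\in[0,\sigma]$, such that for $0\le\delta<\sigma$
\begin{gather}
u_{xy}(z(s))=K\Big(N-\int_0^s\nu\Big)\qquad(s\in\R),\label{uxy}\\
K\Big(\int_0^\infty\nu-N\Big)=\frac12\tan\beta .\label{tail}
\end{gather}
\end{proposition}

\begin{proof}
\textbf{Step 1.} Suppose first that $\delta<c$, that is, $\alpha<\pi/2$. Let
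\[
Z=\int_\R\nu=2^{2c-1}\frac{\Gamma(c+\delta)\Gamma(c-\delta)}{\Gamma(2c)} .
\]
For $c<1/2$, the reflection formula gives
\[
\int_0^\infty e^{\pm2\delta s}\sinh^{-2c}s\,ds=2^{2c-1}\Be(c\mp\delta,1-2c)=Z\,\frac{\sin\pi(c\pm\delta)}{\sin2\pi c}.
\]
Subtracting, and continuing analytically in $c$, we obtain
\begin{equation}\label{sinhint}
\int_0^\infty\sinh(2\delta s)\sinh^{-2c}s\,ds=\frac{Z\sin\pi\delta}{2\sin\gamma}\qquad(0\le\delta<c<1).
\end{equation}
Also $\int_0^\infty\sinh(2\delta s)\cosh^{-2c}s\,ds=Z/2-\int_0^\infty\nu$. Hence, with $K=\sin\gamma/(2Z\cos\alpha\cos\beta)$,
\begin{equation}\label{ends}
K\Big(\int_0^\infty\nu-N\Big)=\frac12\tan\beta,\qquad K\Big(\int_{-\infty}^0\nu+N\Big)=\frac12\tan\alpha .
\end{equation}
We have $c-\delta=1-2\alpha/\pi$ and $c+\delta=1-2\beta/\pi$, and the function
\[
\Gamma(1-2\theta/\pi)\cos\theta=4^{-\theta/\pi}\sqrt\pi\,\frac{\Gamma(1-\theta/\pi)}{\Gamma(1/2+\theta/\pi)}
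\]
is positive and analytic for $\theta\in[0,\pi)$. So $K$ extends to a positive analytic function of $\delta\in[0,\sigma]$. By analyticity, \eqref{tail} holds on $[0,\sigma)$.

\textbf{Step 2.} For $0\le\delta<\sigma$ define a holomorphic function on the triangle by $\Psi(z(\zeta))=K(N-\int_0^\zeta\nu)$. It is real on $AB$. At $\zeta=s+i\pi/2$ we have $\nu=-e^{2i\beta}|\nu|$ if $s>0$, and $\nu=-e^{-2i\alpha}|\nu|$ if $s<0$. Therefore $\im(e^{-2i\beta}\Psi)$ is constant on $BC$ and $\im(e^{2i\alpha}\Psi)$ is constant on $AC$. For $\delta<c$, \eqref{ends} says that $\Psi(B)=-\frac12\tan\beta$ and $\Psi(A)=\frac12\tan\alpha$. Thus
\begin{equation}\label{sides}
\im(e^{-2i\beta}\Psi)=\sin^2\beta\ \text{ on }BC,\qquad \im(e^{2i\alpha}\Psi)=\sin^2\alpha\ \text{ on }AC .
\end{equation}
Evaluated at $\zeta=\pm1+i\pi/2$, both sides of these identities are analytic in $\delta$. Hence \eqref{sides} holds for all $\delta\in[0,\sigma)$.

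\textbf{Step 3.} Choose a holomorphic $f$ with $f''=-i\Psi$, and let $v=\re f-y^2/2$, so that $-\Delta v=1$. At distance $R$ from a vertex of angle $\theta$, the formulas for $\mu$ and $\nu$ give $\Psi=O(1+R^{\pi/\theta-2})$, with an additional logarithm if $\theta=\pi/2$. The exponent exceeds $-1$, so $v$ is $C^1$ on the closed triangle.

The second derivative of $v$ in the direction $e^{i\theta}$ is $\im(e^{2i\theta}\Psi)-\sin^2\theta$. By Step 2, $v$ is affine on each side. It therefore agrees on the boundary with the affine function $\ell$ that interpolates it at the vertices. By uniqueness $u=v-\ell$, and $u_{xy}=\re\Psi$.
\end{proof}

On $AB$ we have $|\nabla u|=u_y$, and \eqref{uxy} gives $u_{xxy}=-K\nu/\mu<0$. For $\delta>0$ we have $0<N<\int_0^\infty\nu$. Thus the critical point is $P=z(r)$, where $r>0$ is the unique solution of
\begin{equation}\label{root}
\int_0^r\nu(s)\,ds=N .
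\end{equation}
Identifying points of the line $AB$ with their abscissae, we get
\begin{equation}\label{DQT}
M-P=D-Q,\qquad M-F=T:=\frac{L\sin\pi\delta}{2\sin\gamma},
\end{equation}
where
\[
D=M-z(0)=\int_0^\infty\sinh(\delta s)\cosh^{-\sigma}s\,ds,\qquad Q=\int_0^r\mu(s)\,ds .
\]

\section{Monotonicity of the critical point on triangles}\label{secMono}

In this section $\gamma$ is fixed. We put $k=\delta/\sigma$ and $\kappa=k^2$, and primes denote derivatives in $\kappa$ unless stated otherwise.

Substitute $\tanh s=kv$ and write $q=1-\kappa v^2$. Then $\mu=e^{m}$, where
\[
m(\kappa,v)=\sigma\Big(k\artanh(kv)+\frac12\log q\Big)=\sigma\sum_{j\ge1}\kappa^j\Big(\frac{v^{2j-1}}{2j-1}-\frac{v^{2j}}{2j}\Big).
\]
Since $\nu=\mu^{-2}\cosh^{-2}s$,
\begin{equation}\label{subst}
\nu\,ds=k\,e^{-2m}\,dv,\qquad \mu\,ds=k\,\frac{e^m}{q}\,dv .
\end{equation}
The coefficients of the series are nonnegative and increasing in $v\in[0,1]$. Consequently $m$ is nonnegative, increasing and convex in $\kappa\in[0,1]$, and $m\le\kappa\bar m$, where $\bar m(v):=m(1,v)=\sigma\log(1+v)$. Termwise differentiation gives
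\begin{equation}\label{mder}
m_v=\frac{\sigma\kappa(1-v)}{q},\qquad 0\le m_\kappa\le\frac{\sigma v(1-v/2)}{q}\le\frac{\sigma}{2q}.
\end{equation}

\begin{lemma}\label{lemN}
The function $n(\kappa)=N/k$ is strictly increasing and convex on $[0,1]$, and
\[
n(0)\ge c,\qquad n(1)=\int_0^1e^{-2\bar m}\,dv .
\]
\end{lemma}

\begin{proof}
The first assertion follows from the positivity of the Taylor coefficients. Letting $\beta\to0$ in \eqref{tail} and using \eqref{subst} gives the value of $n(1)$. Next, using $s\ge\tanh s$ and the variable $y=\sinh^2s$,
\[
\frac{n(0)}\sigma=2\int_0^\infty sW\,ds\ge\int_0^\infty\frac{y^{-c}-(1+y)^{-c}}{1+y}\,dy=\frac{\pi}{\sin\pi c}-\frac1c .
\]
The product formula for the sine yields
\[
\sin\pi c=\pi c\sigma\prod_{j\ge1}\Big(1+\frac{c\sigma}{j(j+1)}\Big)\le\pi c\sigma e^{c\sigma}\le\frac{\pi c\sigma}{1-c\sigma}.
\]
Hence $n(0)/\sigma\ge1/(c\sigma)-1-1/c=c/\sigma$.
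\end{proof}

With $w=k^{-1}\tanh r$, equation \eqref{root} becomes
\begin{equation}\label{rootw}
\int_0^{w}e^{-2m(\kappa,v)}\,dv=n(\kappa).
\end{equation}
This defines a smooth function $w$ of $\kappa\in[0,1)$, with $w(0)=n(0)$. The following is the key estimate.

\begin{lemma}\label{lemW}
For $0\le\kappa<1$ we have $c\le w<1$ and $(1-\kappa)w'\le1-w$.
\end{lemma}

\begin{proof}
Since $m\ge0$, we have $w\ge n(\kappa)\ge c$. Since $n(\kappa)<n(1)\le\int_0^1e^{-2m}\,dv$, we have $w<1$.

Let $E(v)=\bar m(v)-m(\kappa,v)$, which is nonnegative and increasing in $v$. By convexity, $(1-\kappa)m_\kappa\le E$ and $(1-\kappa)n'\le n(1)-n(\kappa)$. Using $2E\le e^E-e^{-E}$, we find for $v\le w$ that
\[
2(1-\kappa)m_\kappa e^{-2m}\le e^{E(w)}\big(e^{-2m}-e^{-2\bar m}\big).
\]
Differentiating \eqref{rootw}, and then using \eqref{rootw} and Lemma~\ref{lemN}, we obtain
\begin{align*}
(1-\kappa)e^{-2m(\kappa,w)}w'&=(1-\kappa)\Big(n'+2\int_0^wm_\kappa e^{-2m}\,dv\Big)\\
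&\le e^{E(w)}\Big(n(1)-n(\kappa)+\int_0^w\big(e^{-2m}-e^{-2\bar m}\big)\,dv\Big)\\
&=e^{E(w)}\int_w^1e^{-2\bar m}\,dv\le e^{E(w)}e^{-2\bar m(w)}(1-w).
\end{align*}
Thus $(1-\kappa)w'\le e^{-E(w)}(1-w)\le1-w$.
\end{proof}

The quantities $D,Q,T$ vanish at $\delta=0$ and blow up at $\delta=\sigma$. We multiply each by $(\sigma^2-\delta^2)/\delta$ and denote the results by $\tilde D,\tilde Q,\tilde T$. By \eqref{subst},
\[
\tilde Q=\sigma\int_0^w\frac{(1-\kappa)e^m}{q}\,dv .
\]

\begin{lemma}\label{lemQ}
We have $0\le\tilde Q\le\sigma$ and $\tilde Q'\le\sigma^2$ on $[0,1)$, and $\tilde Q\to0$ as $\kappa\to1$.
\end{lemma}

\begin{proof}
Since $e^m\le(1+v)^{\kappa}\le1+\kappa v$ and $w<1$,
\[
\tilde Q\le\sigma(1-\kappa)\Big(1+\sum_{j\ge1}\Big(\frac1{2j}+\frac1{2j+1}\Big)\kappa^j\Big).
\]
This proves the bound on $\tilde Q$ and the limit. By Lemma~\ref{lemW}, $\tilde Q'\le\sigma Y(w)$, where
\[
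Y(v)=\frac{(1-v)e^{m}}{q}+\int_0^v e^m\Big(\frac{(1-\kappa)m_\kappa}{q}-\frac{1-\tilde v^2}{q^2}\Big)\,d\tilde v
\]
and the integrand is evaluated at $\tilde v$. By \eqref{mder} and $\sigma<1$,
\begin{align*}
q^2e^{-m}Y_v&=\sigma\kappa(1-v)^2-q+2\kappa v(1-v)+(1-\kappa)q\,m_\kappa-(1-v^2)\\
&\le-q+(1-\kappa)\Big(\frac\sigma2-(1-v^2)\Big).
\end{align*}
As $1-\kappa\le q$, the right side is negative on $[0,1]$. For $v\le c$ we have $1-v^2\ge\sigma$, and so $Y_v\le-e^m/q\le-1$. Since $Y(0)=1$ and $w\ge c$, it follows that $Y(w)\le Y(c)\le1-c=\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
The second derivative of $\cosh^{-\sigma}s$ in $s$ is $\sigma^2\cosh^{-\sigma}s-\sigma(\sigma+1)\cosh^{-\sigma-2}s$. Two integrations by parts therefore give
\begin{equation}\label{Dtilde}
\tilde D=1+\sigma(\sigma+1)\int_0^\infty\frac{\sinh\delta s}{\delta}\cosh^{-\sigma-2}s\,ds .
\end{equation}
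Hence $\tilde D'\ge0$, and $\tilde D\ge1+\sigma(\sigma+1)I$, where
\begin{equation}\label{I}
I=\int_0^\infty s\cosh^{-\sigma-2}s\,ds\ge\int_0^1\Big(t+\frac{t^3}3\Big)(1-t^2)^{\sigma/2}\,dt
=\frac{1+\frac{2}{3(\sigma+4)}}{\sigma+2}\ge\frac{17}{15(\sigma+2)} .
\end{equation}
Put $U=\tilde D-\tilde Q$. By Lemma~\ref{lemQ},
\begin{equation}\label{U}
U'\ge-\sigma^2,\qquad U\ge\frac{2+\frac2{15}\sigma(1+\sigma)}{2+\sigma}>0 .
\end{equation}
In particular $\rho=U/\tilde T$ by \eqref{DQT}. Furthermore,
\begin{equation}\label{Ttilde}
\tilde T=\frac{2^\sigma\,\Gamma(1+\frac{\sigma+\delta}2)\,\Gamma(1+\frac{\sigma-\delta}2)}{\Gamma(\sigma)\sin\pi\sigma}\cdot\frac{\sin\pi\delta}{\delta}
=\tilde T(0)\prod_{j\ge1}\frac{1-\delta^2/j^2}{1-\delta^2/(\sigma+2j)^2}.
\end{equation}
Consequently,
\[
-\frac{\tilde T'}{\sigma^2\tilde T}=\sum_{j\ge1}\Big(\frac1{j^2-\delta^2}-\frac1{(\sigma+2j)^2-\delta^2}\Big)\ge\frac{\pi^2}6-\frac1{2(1+\sigma)}\ge\vartheta:=1.14+\frac\sigma4 .
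\]
Here we used that each summand increases with $\delta$, and that $\sum_{j\ge1}((\sigma+2j)^2-1)^{-1}=1/(2+2\sigma)$. By \eqref{U},
\[
(2+\sigma)(\vartheta U-1)\ge0.28-0.35\sigma+0.15\sigma^2>0,
\]
since this quadratic has negative discriminant. We conclude that
\[
\tilde T\rho'=U'-U\,\frac{\tilde T'}{\tilde T}\ge\sigma^2(\vartheta U-1)>0 .
\]

It remains to find the limits. As $\delta\to\sigma$, we have $D\sim2^{\sigma-1}/(\sigma-\delta)$, so $\tilde D\to2^\sigma$. Also $\tilde T\to2^\sigma$ by \eqref{Ttilde}, and $\tilde Q\to0$. Thus $\rho\to1$. As $\delta\to0$,
\[
\frac D\delta\to\int_0^\infty s\cosh^{-\sigma}s\,ds,\qquad \frac Q\delta\to2\int_0^\infty sW\,ds,\qquad \frac T\delta\to\frac{\pi\,\Be(\frac\sigma2,\frac12)}{2\sin\gamma},
\]
which gives \eqref{rho0}. The convergence is locally uniform in $\gamma$.
\end{proof}

\section{Fail points on nearly isosceles triangles}\label{secIso}

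We now take $\kappa=0$ and let $\sigma$ vary; primes in this section denote derivatives in $\sigma$. Put $g(\sigma)=n(0)/c$. By \eqref{Dtilde} and \eqref{Ttilde}, $\rho_0=U_0/T_0$, where
\begin{equation}\label{U0T0}
U_0=1+\sigma(\sigma+1)I-\sigma c\,g,\qquad T_0=\frac{\pi\sigma}{\sin\pi\sigma}\cdot\frac{\sqrt\pi\,\Gamma(1+\sigma/2)}{\Gamma(1/2+\sigma/2)} .
\end{equation}

\begin{lemma}\label{lemG}
The function $g$ is nondecreasing on $(0,1)$, and $g\ge1$.
\end{lemma}

\begin{proof}
The bound $g\ge1$ is in Lemma~\ref{lemN}. Since $W(s)=c\int_{\sinh^2s}^{\cosh^2s}y^{-c-1}dy$, Fubini's theorem gives
\[
g=\sigma\int_0^\infty y^{\sigma-1}\psi(y)\,dy,\qquad \psi(y)=\frac{\varphi(y)-\varphi((y-1)_+)}{y},\qquad \varphi(y)=\arsinh^2\sqrt y .
\]
The slope of $\varphi$ at $y=\sinh^2s$ is $2s/\sinh2s$, so $\varphi$ is concave with slope $1$ at the origin. Hence $\psi$ decreases from $1$ to $0$, and $\psi=O(y^{-2}\log y)$ at infinity. Integration by parts shows that $g=\int_0^\infty y^\sigma\,d(-\psi)$, where $d(-\psi)$ is a probability measure. Thus $g$ is convex and $g(0^+)=1$. As $g\ge1$, it is nondecreasing.
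\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLimit}]
\textbf{Step 1.} We show that $U_0'<U_0T_0'/T_0$, so that $\rho_0$ decreases strictly in $\sigma$.

The integral $I$ decreases in $\sigma$ and equals $\log2<0.7$ at $\sigma=0$. By Lemma~\ref{lemG},
\begin{equation}\label{U0der}
U_0'\le0.7(2\sigma+1)+(2\sigma-1)g .
\end{equation}
The second factor of $T_0$ in \eqref{U0T0} is increasing, so
\begin{equation}\label{T0der}
\frac{T_0'}{T_0}\ge\sum_{j\ge1}\frac{2\sigma}{j^2-\sigma^2}\ge\max\Big\{\frac{\pi^2}3\sigma,\ \frac1c-\frac1{1+\sigma}+1.28\,\sigma\Big\}.
\end{equation}
By \eqref{I} and $cg=n(0)\le n(1)$,
\[
U_0\ge1+\sigma\Big(\frac{\sigma+1}{\sigma+2}-n(1)\Big).
\]
Here $n(1)=\int_0^1(1+v)^{-2\sigma}dv$ is convex and decreasing in $\sigma$, and equals $\log2$ at $\sigma=1/2$.

If $\sigma\le1/2$, then $n(1)\le1-0.6\sigma$ and $(\sigma+1)/(\sigma+2)\ge0.5+0.2\sigma$. Hence $U_0\ge1-0.5\sigma+0.8\sigma^2>0.9$. From \eqref{U0der}, \eqref{T0der} and $g\ge1$,
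\[
U_0'\le3.4\sigma-0.3\le2.8\sigma<0.9\cdot\frac{\pi^2}3\sigma\le U_0\frac{T_0'}{T_0}.
\]
If $\sigma\ge1/2$, then $n(1)<0.7$ and $(\sigma+1)/(\sigma+2)\ge0.6$. Hence $U_0>0.9$ and $g<0.7/c$, and
\[
U_0'\le\frac{0.7}c+1.4\sigma-0.7<\frac{0.9}c+1.15\sigma-0.6\le U_0\frac{T_0'}{T_0}.
\]

As $\sigma\to0$, both $U_0$ and $T_0$ tend to $1$. As $\sigma\to1$, $U_0$ stays bounded and $T_0\to\infty$. So $\rho_0$ is an increasing homeomorphism in the variable $\gamma$.

\textbf{Step 2.} We locate $\gamma_*$. Let $J(p)=\int_0^\infty s\cosh^{-p}s\,ds$. Differentiating \eqref{sinhint} at $\delta=0$, we can rewrite \eqref{rho0} as
\[
\rho_0(\gamma)=\frac{\frac2\pi\sin\gamma\,\big(J(\sigma)+2J(2c)\big)-\Be(c,\frac12)}{\Be(\frac\sigma2,\frac12)} .
\]
From $1-pe^{-2s}\le(1+e^{-2s})^{-p}\le1$ we get
\[
2^p\Big(\frac1{p^2}-\frac p{(p+2)^2}\Big)\le J(p)\le\frac{2^p}{p^2}.
\]
Thus $J(1/2)>5.54$, $J(1)\ge16/9$ and $J(2/3)<3.58$. With the standard values $\Be(\frac14,\frac12)=5.244\ldots$ and $\Be(\frac13,\frac12)=4.206\ldots$,
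\[
\rho_0\Big(\frac\pi2\Big)>\frac{\frac2\pi\cdot9.09-\pi}{5.25}>0.503,\qquad
\rho_0\Big(\frac\pi3\Big)<\frac{3\sqrt3\cdot3.58}{4.2\,\pi}-1<0.42 .
\]
Therefore $\pi/3<\gamma_*<\pi/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corMain}]
For fixed $\gamma$, the ratio $\rho$ takes each value in $(\rho_0(\gamma),1)$ exactly once, in increasing order. Fail points lie on the longest sides by \cite[Theorem 1.3]{LXYY}. If $AB$ is a longest side, then $\gamma\ge\pi/3$. Conversely, if $\gamma>\pi/3$, then $AB$ is the longest side for small $\alpha-\beta$, and if $\gamma\ge\pi/2$ it is always the longest side. All three assertions now follow from Theorem~\ref{thmLimit}.
\end{proof}

\section{The gradient at the foot and at the midpoint}\label{secValue}

We use a reflection, as in \cite{LXYY}, but about the normal line at $P$. The reflected difference then changes sign once on the boundary, and we apply the variation-diminishing property of the Poisson kernel.

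\begin{proof}[Proof of Theorem \ref{thmValue}]
Translate $P$ to the origin and write the triangle as $\{0<y<h(x)\}$. The points $A,F,P,M$ lie in this order on the $x$-axis, and $|AP|<|PB|$. On the convex polygon
\[
G=\{0<x<|AP|,\ 0<y<\min(h(x),h(-x))\},
\]
the function $\omega(x,y)=u(x,y)-u(-x,y)$ is harmonic, and it vanishes on both axes. The difference $h(x)-h(-x)$ is convex on $[0,|AP|]$. It vanishes at $0$, is negative for small $x>0$, and is positive at $|AP|$. So it changes sign exactly once, at some $x_1$. On the upper boundary of $G$ we thus have $\omega<0$ for $0<x<x_1$ and $\omega>0$ for $x_1<x<|AP|$.

Map $G$ conformally onto the upper half-plane, sending $P$ to $0$ and $(x_1,h(x_1))$ to $\infty$. The two sides of $G$ on the axes are sent to an interval containing $0$, and the horizontal side goes to its positive part. The transplanted function has bounded boundary values $\phi\not\equiv0$, which vanish on this interval and satisfy $\xi\phi(\xi)\ge0$. Its inward normal derivative at an interior point $\eta$ of the interval is
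\[
\frac1\pi\int_\R\frac{\phi(\xi)}{(\xi-\eta)^2}\,d\xi ,
\]
which is strictly increasing in $\eta$.

Since $u_{xy}(P)=0$, we have $\omega=O(|z|^3)$ near $P$, while the conformal map behaves like $z^2$ at this right angle. The normal derivative therefore vanishes at $\eta=0$, and is positive for $\eta>0$. In other words,
\[
u_y(s,0)>u_y(-s,0)\qquad(0<s<|AP|).
\]
Take $s=|PM|\le|PF|$. Since $u_y$ increases from $A$ to $P$, we obtain $u_y(M)>u_y(-s,0)\ge u_y(F)$.
\end{proof}

\begin{remark}\label{remValue}
Fix $\gamma$ and let $\delta\to0$. The points $F,P,M$ merge, and $u_{xxy}=-K\nu/\mu$ has a negative limit on the segment $FM$. By Taylor's formula,
\[
\frac{|\nabla u(P)|-|\nabla u(M)|}{|\nabla u(P)|-|\nabla u(F)|}\longrightarrow\Big(\frac{\rho_0(\gamma)}{1-\rho_0(\gamma)}\Big)^2 .
\]
Hence $|\nabla u(F)|>|\nabla u(M)|$ if $\gamma>\gamma_*$ and $\delta$ is small. For such triangles $\rho$ can be arbitrarily close to $1/2$.
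\end{remark}

\section{Fail points on narrow domains}\label{secNarrow}

By \cite[Theorem 1]{BBN26}, the torsion function of a bounded convex domain is differentiable on the closure, its gradient vanishes at corners, and the supremum of $|\nabla u|$ is attained on the boundary. So we may compare boundary gradients by barriers. Ours are variants of the parabolic profile used in \cite{LXYY}.

\begin{proof}[Proof of Theorem \ref{thmNarrow}]
Let $u$ be the torsion function of $\Omega_\epsilon$. Constants $C$ depend only on $f_1$ and $f_2$.

\textbf{Step 1.} We show that $\max|\nabla u|\ge\epsilon H/2-C\epsilon^2$. Choose $z_0$ with $h(z_0)=H$, and let $\Lambda=2H/\dist(z_0,\{a,b\})$. By convexity,
\[
f_1(x)\le f_1(z_0)+\tfrac\Lambda2|x-z_0|,\qquad f_2(x)\ge f_2(z_0)-\tfrac\Lambda2|x-z_0| .
\]
Let $\ell(x)=\Lambda\sqrt{(x-z_0)^2+\epsilon^2}$, and let $t$ be the minimum of $f_1(z_0)+\ell-f_1$ on $[a,b]$, attained at $x_1$. Then $\frac\Lambda2|x_1-z_0|\le t\le\Lambda\epsilon$. Put
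\[
g_1=f_1(z_0)+\ell-t,\qquad g_2=f_2(z_0)-\ell-t,\qquad p=\frac{g_2-g_1}2=\frac H2-\ell .
\]
The region $\{\epsilon g_1<y<\epsilon g_2\}$ lies in $\Omega_\epsilon$ and touches its boundary at $(x_1,\epsilon f_1(x_1))$. In this region $\phi=\frac12(y-\epsilon g_1)(\epsilon g_2-y)$ satisfies
\[
-\Delta\phi=1-\epsilon^2(p_x^2+pp_{xx})\le1+\epsilon\Lambda H/2 .
\]
Hence $u\ge\phi/(1+C\epsilon)$ there. At the touching point $\phi_y=\epsilon p(x_1)\ge\epsilon H/2-C\epsilon^2$, which proves the claim.

\textbf{Step 2.} Choose $a'<z_0<b'$ with $h(a')=h(b')=H/8$, and let $\mathcal J=[\frac{a+a'}2,\frac{b+b'}2]$. For $x_0\in\mathcal J$, take affine functions $l_1\le f_1$ and $l_2\ge f_2$ with equality at $x_0$. Their slopes are bounded by $C$. The function $\psi=\frac12(y-\epsilon l_1)(\epsilon l_2-y)$ is nonnegative on $\Omega_\epsilon$, and $-\Delta\psi\ge1-C\epsilon^2$. Hence $u\le\psi/(1-C\epsilon^2)$, and
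\begin{equation}\label{upper}
|\nabla u(x_0,\epsilon f_i(x_0))|\le\frac\epsilon2h(x_0)+C\epsilon^3\qquad(x_0\in\mathcal J,\ i=1,2).
\end{equation}

\textbf{Step 3.} We exclude the ends. For $x_0=a'$, the function $l_2-l_1$ is increasing, so it is at most $H/8$ on $[a,a']$. With $R=\epsilon H/8$, this gives $u\le2\psi\le R^2/4$ on $\{x\le a'\}$. The same bound holds on $\{x\ge b'\}$.

At a boundary point with abscissa outside $\mathcal J$, choose Cartesian coordinates $(X,Y)$ centered at that point with $\Omega_\epsilon\subset\{Y>0\}$. For small $\epsilon$, the maximum principle on $\Omega_\epsilon\cap\{|X|<R,\ Y<R\}$ gives
\[
u\le\tfrac14(X^2-Y^2+2RY)+\tfrac12Y(2R-Y).
\]
So $|\nabla u|\le3R/2=3\epsilon H/16$ at that point, and by Step 1 it is not a fail point. Step 1 and \eqref{upper} now give $H-h(x)\le C\epsilon$ at every fail point.

\textbf{Step 4.} To see that the rate is optimal, let $\Omega_\epsilon$ be the triangle with $A=(0,0)$, $B=(1,0)$ and $C=(1/3,\epsilon)$. Then $\sigma\to0$ and $k\to1/3$. In the normalization of Section~\ref{secFormula},
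\[
z(i\pi/2)-z(0)=i\int_0^{\pi/2}e^{i\delta\theta}\cos^{-\sigma}\theta\,d\theta\to\frac{i\pi}2 .
\]
Moreover $m\to0$ uniformly, and $w\to1$ by Lemma~\ref{lemW}. Therefore
\[
P-z(0)=k\int_0^w\frac{e^m}{q}\,dv\to\artanh\frac13=\frac{\log2}2 .
\]
It follows that $|FP|/|FC|\to(\log2)/\pi$. In the original scale $|FC|=\epsilon$, and the fail point satisfies $H-h(x)\sim\frac{3\log2}{2\pi}\epsilon$.
\end{proof}

\end{document}
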